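\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newcommand\remark{\medskip\noindent{\bf Remark.}\kern 5pt}
\newcommand\example{\medskip\noindent{\bf Example.}\kern 5pt}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\numberwithin{equation}{section}
\title{Cycles of every length in modular Mousetrap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In the 1990s Guy and Nowakowski studied a modular form of Cayley's card game
Mousetrap, and asked whether the map sending a winning deck to its order of
removal has cycles of every length. We prove that it has. In fact, for each
$k\geq 2$ there is a $k$-cycle on $n$ cards for almost all primes $n$.
More generally, every fixed-point-free map of a finite set occurs in the game
for almost all primes $n$.
\end{abstract}
\maketitle

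\section{Introduction}
For a positive integer $n$, let $S_n$ be the set of permutations of
$\{1,\ldots,n\}$, written as words and regarded as decks of $n$ cards laid out
in a circle. \emph{Modular Mousetrap} is played on a deck $\sigma\in S_n$ as
follows. Starting at the first card, go round the circle and call out
$1,2,\ldots,n,1,2,\ldots$, one number for each card. When the number called
equals the card, the card is \emph{hit}: it is removed, and the calling starts
again from $1$ at the next card. The deck is \emph{winning} if all its cards are
eventually hit. In this case the cards, listed in the order of their removal,
form the \emph{reformed deck} $\Phi_n(\sigma)$. For $n=3$ the partial map
$\Phi_n$ is given below, where a dash indicates a losing deck:
$$
\begin{array}{c|cccccc}
\sigma&123&132&213&231&312&321\\
\hline
\Phi_3(\sigma)&123&123&312&-&-&213
\end{array}
$$
In the original game, due to Cayley~\cite{c57,c78}, the player loses as soon as
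the count passes $n$. In both versions the decks with no hit at all are the
derangements. Enumerative questions about the first cards to be hit were
treated by Steen~\cite{st78}, Mundfrom~\cite{m94} and Spivey~\cite{sp09}.
Guy and Nowakowski~\cite{gn93,gn94} considered the modular game and the
iteration of $\Phi_n$. They observed that the identity is always a $1$-cycle
and that nontrivial cycles exist, and they asked whether there are $k$-cycles
for every $k$; see also \cite[E37]{guy}. The subsequent work on this question
has been computational. Bersani~\cite{b10,b14} followed all the trajectories for
$n\leq 14$, and a partial search for $n=19$ gave him a cycle of length $14931$.
To our knowledge only finitely many cycle lengths were known to occur.

The main purpose of this paper is to answer the question of Guy and Nowakowski
in the affirmative. We shall construct explicit decks on which the course of the
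game is governed by the residues of $n$ modulo finitely many integers, and then
show that almost all primes have suitable residues. With little more work the
construction also determines the possible ways of entering a cycle: any finite
family of trees can be attached to it.

\section{Definitions and main results}
A property holds for \emph{almost all primes} if the exceptions up to $x$ number
$o(x/\log x)$. Let $f$ be a map of a finite set $V$ into itself. A \emph{copy}
of $f$ in $\Phi_n$ is an injection $\iota$ from $V$ into the set of winning
decks such that $\Phi_n(\iota(v))=\iota(f(v))$ for all $v\in V$. Two copies are
\emph{disjoint} if their images are. A \emph{$k$-cycle} is the image of a copy
of the map $s\mapsto s+1$ on $\Z/k\Z$.

\begin{theorem}\label{thm1}
Let $k\geq 2$. Then $\Phi_n$ has a $k$-cycle for almost all primes $n$, and also
for every $n$ in some infinite arithmetic progression.
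\end{theorem}

\remark Guy and Nowakowski also asked for the least $n$ admitting a $k$-cycle.
Our values of $n$ are very large, and we do not determine the least one. Nor do
our methods apply to their question on long sequences of reformed decks in
Cayley's original game.
\medskip

The next theorem shows that cycles are only a special case.

\begin{theorem}\label{thm2}
Let $f$ be a map of a nonempty finite set into itself without fixed points, and
let $\omega(n)\to\infty$. For almost all primes $n$, there are at least
$n/\omega(n)$ pairwise disjoint copies of $f$ in $\Phi_n$.
\end{theorem}

\remark In particular, for fixed $k\geq2$ the number of $k$-cycles is at least
$n^{1-o(1)}$ for almost all primes $n$. By contrast, a random map of a finite set
has on average at most $1/k$ cycles of length $k$.
\medskip

Both theorems come from one family of maps. For $k\geq 2$ and $h\geq 1$, define
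$T_{k,h}$ on $\Z/k\Z\times\{0,1,\ldots,h\}^h$ by
\begin{equation}\label{T}
T_{k,h}(s,a)=(s+1,a^-),\qquad\text{where}\quad a^-_i=\max(a_i-1,0).
\end{equation}
The points $(s,0)$ form a cycle of length $k$. If $\gcd(r,n)=1$, we let $u_r(n)$
be the integer $u$ with $0\leq u<r$ and $un\equiv-1\pmod r$.

\begin{theorem}\label{thm3}
Let $k\geq2$ and $h\geq1$. There exist integers $K\geq 3$ and $g_0>K$, and
nonempty open arcs $I_z\subset\R/\Z$ $(3-K\leq z\leq 4)$, with the following
property. Let $g\geq g_0$ be such that $g-1$ is prime, and put $r_z=g+z-1$.
Suppose that $n$ has no prime factor $\leq E+g$, where $E$ is an integer with
\begin{equation}\label{E}
3g\leq E\leq n/3,\qquad E\equiv n\pmod{(g+3)!},
\end{equation}
and suppose that
\begin{equation}\label{arcs}
u_{r_z}(n)/r_z\in I_z\qquad(3-K\leq z\leq4).
\end{equation}
Then $\Phi_n$ contains a copy of $T_{k,h}$ all of whose decks have $E+3$ as
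their third card.
\end{theorem}

Theorems~\ref{thm1} and~\ref{thm2} are deduced from Theorem~\ref{thm3} in
Sections~\ref{sec1} and~\ref{sec2}. In Section~\ref{sec3} we describe the decks
and reduce Theorem~\ref{thm3} to three lemmas, whose proofs occupy
Section~\ref{seclem}. The only outside result that we use is the prime number
theorem for arithmetic progressions: the primes are equidistributed among the
reduced residue classes to any fixed modulus.

\section{Proof of Theorem~\ref{thm1}}\label{sec1}
Fix $k$ and $h$, and keep the notation of Theorem~\ref{thm3}. Let
$R_g=\prod_z r_z$ and $\theta=\prod_z(|I_z|/2)>0$. We say that $n$ is
\emph{adapted} to $g$ if it is prime to $R_g$ and satisfies \eqref{arcs}. This
depends only on $n$ modulo $R_g$.

\begin{lem}\label{fresh}
For every $Q\geq1$ there is a $g\geq g_0$, with $g-1$ prime, having the following
property. Among the reduced classes modulo $QR_g$ which lie in any given reduced
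class modulo $Q$, a proportion at least $\theta$ is adapted to $g$.
\end{lem}
\begin{proof}
For $z\neq0$ choose distinct primes $q_z>\max(Q,K+4,4/|I_z|)$. Choose a large
prime $q_0$ such that $q_0\equiv q_z-z\pmod{q_z^2}$ for all $z\neq 0$; these
classes are reduced because $0<|z|<q_z$. Put $g=q_0+1$. Then each $q_z$,
including $q_0$, divides $r_z$ exactly once, and divides neither $Q$ nor any
other $r_{z'}$.

Let $n$ be a uniformly random reduced class modulo $QR_g$, and condition on its
residue modulo $QR_g/\prod_zq_z$. The residues of $n$ modulo the $q_z$ are then
independent, and each is uniform among the nonzero residues. So the points
$u_{r_z}(n)/r_z$ are independent, and each is uniform on a set obtained by
omitting one of $q_z$ equally spaced points of $\R/\Z$. At least
$q_z|I_z|-2\geq q_z|I_z|/2$ points of this set lie in $I_z$.
\end{proof}

\begin{lem}\label{many}
For every $\varepsilon>0$ there is a $c>0$ such that $\Phi_n$ contains at least
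$cn$ pairwise disjoint copies of $T_{k,h}$ for all primes $n$ outside a set of
upper relative density at most $\varepsilon$.
\end{lem}
\begin{proof}
Put $Q_0=1$. For $i\geq 1$ let $g_i$ be given by Lemma~\ref{fresh} with
$Q=Q_{i-1}$, and put $Q_i=Q_{i-1}R_{g_i}$. The proportion of reduced classes
modulo $Q_i$ adapted to none of $g_1,\ldots,g_i$ is at most $(1-\theta)^i$. The
same bound holds for the relative density of the primes in these classes. Fix $i$
with $(1-\theta)^i\leq\varepsilon$. If a large prime $n$ is adapted to
$g\in\{g_1,\ldots,g_i\}$, then at least $n/(4\,(g+3)!)$ integers $E$ satisfy
\eqref{E}, and $n>E+g$ for each of them. The copies given by Theorem~\ref{thm3}
for different $E$ are disjoint, since their decks have different third cards.
\end{proof}

As $T_{k,h}$ has a cycle of length $k$ and $\varepsilon$ is arbitrary,
Lemma~\ref{many} proves the first assertion of Theorem~\ref{thm1}. For the
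second, take $g$, $E$ and a prime $n_0$ satisfying the hypotheses of
Theorem~\ref{thm3}. These hypotheses remain true for every $n\geq n_0$ congruent
to $n_0$ modulo $R_g\,(E+g)!$. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec2}
Suppose first that $f$ has a single cycle, of length $k\geq2$. Let
$w_1,\ldots,w_l$ be the points outside the cycle, and let $h=\max(l,1)$. Label the
cycle by $\Z/k\Z$ so that $f$ adds $1$ to the label. For $v\in V$, let $s(v)$ be
the label of $f^t(v)$ minus $t$, for any large $t$. Put
$$
a_i(v)=\begin{cases}t+1&\text{if $i\leq l$ and $f^t(v)=w_i$ for some $t\geq0$},\\
0&\text{otherwise}.\end{cases}
$$
The orbit of $v$ meets each $w_i$ at most once, so $a(v)$ is a well-defined
element of $\{0,\ldots,h\}^h$. Clearly $s(f(v))=s(v)+1$ and $a(f(v))=a(v)^-$.
We have $a_i(v)=1$ exactly when $v=w_i$, and a point of the cycle is determined
by $s(v)$. Hence $v\mapsto(s(v),a(v))$ embeds $f$ in $T_{k,h}$.

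In general, let $f$ have $p$ connected components. By the above and
Lemma~\ref{many}, for almost all primes $n$ each component has at least
$p\lceil n/\omega(n)\rceil$ pairwise disjoint copies in $\Phi_n$. Two copies of
connected maps can meet only if they contain the same cycle. We may therefore
choose greedily $\lceil n/\omega(n)\rceil$ copies of each component, all with
different cycles, and these make up the required copies of $f$. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec3}
\subsection{The rule for one stage}
\emph{Stage $r$} is the part of the game in which exactly $r$ cards have been
removed. It determines the $(r+1)$-th letter of the reformed deck. Let $r\geq1$
and $m=n-r$, and list the $m$ remaining cards in their original order. Let $b$ be
the number of them lying to the left of the card last removed. If the card $c$ is
the $y$-th in the list, we put
$$
x(c)=y-b,\qquad \delta(c)=x(c)-c,
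$$
and call $x(c)$ its \emph{offset}. The card is \emph{ahead} if $x(c)\geq1$ and
\emph{behind} otherwise.

The $t$-th call of the stage falls on $c$ when $t\equiv x(c)\pmod m$, and the
number called is $c$ when $t=c+qn$ with $q\geq0$. Since $n\equiv r\pmod m$, both
happen exactly when
\begin{equation}\label{q}
qr\equiv\delta(c)\pmod m.
\end{equation}
Let $q(c)$ be the least solution $q\geq0$, if there is one. Then the card hit is
the one for which $(q(c),c)$ is lexicographically least.

If $\gcd(r,n)=1$, define $j(c)=0$ when $\delta(c)$ is a nonnegative multiple of
$r$. Otherwise let $j(c)$ be the element of $\{1,\ldots,r\}$ congruent to
$u_r(n)\,\delta(c)$ modulo $r$.

\begin{lem}\label{rule}
Suppose that $\gcd(r,n)=1$, and that $0$ and all the numbers $\delta(c)$ lie in an
interval of length less than $m$. Then the card hit at stage $r$ is the one for
which $(j(c),\delta(c),c)$ is lexicographically least.
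\end{lem}
\begin{proof}
The solutions $q\geq0$ of \eqref{q} are the numbers $(\delta+jm)/r$, where
$\delta+jm\geq0$ and $j\equiv u_r(n)\delta\pmod r$. As $|\delta|<m$, the least such
$j$ is $j(c)$. As any two values of $\delta$ differ by less than $m$, the numbers
$\delta+jm$ are ordered like the pairs $(j,\delta)$.
\end{proof}

\example Let $n=11$ and $\sigma=1\,2\,4\,3\,5\,6\cdots11$. At stage $1$ only the
card $3$ has $\delta\geq0$, so it is hit. At stage $2$ we have $b=2$ and
$\delta(2)=-3$, while $\delta=-4$ for the other cards. So $j(2)=1$ and $j=2$ for
the others, and the card $2$ is hit, at the $35$th call. Thus
$\Phi_{11}(\sigma)=1\,3\,2\,4\,5\cdots11$.

\subsection{The decks}
Put
$$
d=2k+4,\qquad L=kd+h(h+1),\qquad K=M^L+3,\qquad N=E-K+2.
$$
The integer $M\geq2$ will be chosen large in terms of $k$ and $h$, and then $g_0$
large in terms of $k$, $h$ and $M$. We divide the cards into four kinds:
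\begin{itemize}
\item the \emph{low} cards $1,\ldots,N$;
\item the $K$ \emph{middle} cards $E+v$, where $3-K\leq v\leq2$;
\item the $g-K$ \emph{block} cards $E+3,\ldots,N+g$;
\item the \emph{high} cards $N+g+1,\ldots,n$.
\end{itemize}
Among the middle cards we distinguish $X=E+2$ and the $L$ \emph{free} cards
$E-M^i$ $(1\leq i\leq L)$. The other $K-L-1$ middle cards are called
\emph{fillers}. It is convenient to call position $g+z$ of a deck its
\emph{place} $z$.

For $0\leq s<k$ let $A_s$ be the term of index $s$ of the sequence
$$
3,4,3,4,\ldots,3,4\quad(k\text{ even}),\qquad
2,3,4,3,4,\ldots,3,4\quad(k\text{ odd}).
$$
Read indices modulo $k$, put $B_s=A_{s+1}$, and define $C_s$ by
$\{A_s,B_s,C_s\}=\{2,3,4\}$. For each $s$ one of the following holds:
\begin{equation}\label{types}
\begin{array}{ll}
{\rm(I)}&B_{s+1}=A_s\ \text{ and }\ C_{s+1}=C_s=2;\\
{\rm(II)}&B_{s+1}=C_s\ \text{ and }\ C_{s+1}=A_s.
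\end{array}
\end{equation}
We now define three words.

\emph{The filler word $F$.} It occupies the places $3-K,\ldots,1-L$, and lists the
fillers in any fixed order such that
\begin{equation}\label{derange}
\text{the filler $E+v$ is not at place $v-1$.}
\end{equation}
Such an order exists: the forbidden pairs form a partial matching, which we may
complete to a bijection and then compose with a derangement.

\emph{The timer word $\tau_a$.} Name $h(h+1)$ of the free cards $t_{i,l}$
$(1\leq i\leq h,\ 0\leq l\leq h)$. For $a\in\{0,\ldots,h\}^h$, the word $\tau_a$
occupies the places $2-L,\ldots,1-kd$ and is a product of $h$ factors. Its $i$-th
factor is $t_{i,1}\cdots t_{i,h}$ with $t_{i,0}$ inserted after the first $a_i$
letters.

\emph{The rotor word $\rho_s$.} Split the other $kd$ free cards into words $G_i$
$(i\in\Z/k\Z)$ of length $d$, called \emph{groups}. Denoting reversal by a bar,
put
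$$
U_s=G_sG_{s+1}\cdots G_{s+k-2}\,\overline{G_{s+k-1}}.
$$
The word $\rho_s$ occupies the places $2-kd,\ldots,4$. Its third letter is $X$, it
has $B_s$ at place $z_s=-1-2s$ (where $0\leq s<k$), and it has $C_s$ at place
$C_s$. Its other letters spell $U_s$. Note that the places $3-d,\ldots,4$ hold
$B_s$, $C_s$ and the last group, and that $3-d<z_s\leq-1$.

Finally, let
\begin{equation}\label{deck}
\sigma_{s,a}=1\;A_s\;(E+3)\cdots(N+g)\;F\,\tau_a\,\rho_s\;5\,6\cdots N\;(N+g+1)\cdots n.
\end{equation}
Each of the cards $c=C_s,5,6,\ldots,N$ is at position $g+c$, and each high card is
at its own position. The decks \eqref{deck} are distinct and have third card
$E+3$, so it suffices to prove that
\begin{equation}\label{goal}
\Phi_n(\sigma_{s,a})=\sigma_{s+1,a^-}.
\end{equation}

\example Let $k=3$, so that $d=10$, and write the three groups as
$w_1\cdots w_{10}$, $w'_1\cdots w'_{10}$ and $w''_1\cdots w''_{10}$. Then
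$(A_0,A_1,A_2)=(2,3,4)$, and
\begin{align*}
\rho_0&=w_1w_2Xw_3\cdots w_{10}\;w'_1\cdots w'_{10}\;
 w''_{10}\cdots w''_5\,{\bf3}\,w''_4w''_3w''_2w''_1\,{\bf4},\\
\rho_1&=w'_1w'_2Xw'_3\cdots w'_{10}\;w''_1\cdots w''_{10}\;
 w_{10}\cdots w_7\,{\bf4}\,w_6w_5w_4w_3\,{\bf2}\,w_2w_1,\\
\rho_2&=w''_1w''_2Xw''_3\cdots w''_{10}\;w_1\cdots w_{10}\;
 w'_{10}w'_9\,{\bf2}\,w'_8\cdots w'_3w'_2\,{\bf3}\,w'_1.
\end{align*}

We prove \eqref{goal} by induction on the stage $r$. Thus we assume that the cards
removed from $\sigma_{s,a}$ so far are the first $r$ letters of
$\sigma_{s+1,a^-}$, and we must show that the next letter, which we call the
\emph{target}, is the card hit. We write $A,B,C$ for $A_s,B_s,C_s$.

For $1\leq r\leq g+3$ all the removed cards come from the first $g+4$ positions.
Hence $b\leq g+3$, every high card has $\delta=-r-b$, and all the values of
$\delta$ lie in $[-E-2g-2,\,g]$. By \eqref{E} this interval has length less than
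$n-r$, so Lemma~\ref{rule} applies at all these stages. The cards $5,\ldots,N$
have a common value of $\delta$, namely $g-r-b$.

\subsection{The first and the last stages}
At stage $0$ the card $1$ is hit. Let $p=g+z_s$ be the position of $B$. It is odd,
because $g$ is even.

At stage $1$ we have $b=0$. The cards with $j=0$, that is, with $\delta\geq0$, are
$B$, with $\delta=p-1-B<g-1$, and $C,5,\ldots,N$, with $\delta=g-1$. So
$B=A_{s+1}$ is hit.

Now let $2\leq r\leq g-K+1$. The target is the first remaining block card. All the
remaining block cards have the same $\delta$, which is smaller than that of any
other card, and only $C,5,\ldots,N$ can have $\delta\geq0$. It is therefore enough
to check that $j=1$ for the block and $j\neq0$ for $C,5,\ldots,N$.
\begin{itemize}
\item If $r=2$, then $b=p-2$. The block has $\delta=1-p-E$ and the cards
$C,5,\ldots,N$ have $\delta=g-p$. Both numbers are odd, since $E\equiv n$ is odd.
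\item If $r\geq3$, then $b=1$, the card behind being $A$. The block has
$\delta=-r-E\equiv-n\pmod r$, whence $j=1$. The cards $C,5,\ldots,N$ have
$\delta=g-1-r$, which is not a multiple of $r$ because $g-1$ is a prime greater
than $r$.
\end{itemize}

Next let $r\geq g+4$. Then $b=0$ and the remaining cards are in increasing order.
The low ones have $\delta=g-r$ and the high ones have $\delta=-r$. As long as a
low card remains we have $r<N+g$, so $\gcd(r,m)=1$. By \eqref{q} the high cards
then have $q=m-1$, while the low cards have a common $q\leq m-1$. So the smallest
card is hit. When only high cards remain, \eqref{q} is the same solvable
congruence for all of them, and again the smallest card is hit.

\subsection{The remaining stages}
There remain the stages $r=r_z$ $(3-K\leq z\leq4)$, whose target is the letter at
place $z$ of $\sigma_{s+1,a^-}$. The block and the card $B$ are now gone. Define
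the \emph{shift} of a remaining card $c$ by
$$
e(c)=\begin{cases}
x(c)-c&\text{if $c$ is low},\\
x(c)-v&\text{if $c=E+v$ is a middle card},\\
-b&\text{if $c$ is high}.
\end{cases}
$$
The shifts that occur form a finite set which does not depend on $g$, $E$ or $n$.
Two cards of the same kind with the same shift have the same $\delta$. Since
$E\equiv n\pmod r$, we have
\begin{equation}\label{je}
j(c)\equiv\begin{cases}u_r(n)\,e(c)+1&\text{if $c$ is a middle card},\\
u_r(n)\,e(c)&\text{otherwise}\end{cases}\pmod r.
\end{equation}

Given $\alpha\in\R/\Z$, the \emph{score} of a card is the fractional part
$\{\alpha e(c)\}$, except that a high card with shift $0$ is given the score $1$.
We say that $\alpha$ is \emph{good} for the place $z$ if, for every $(s,a)$, the
following conditions hold at stage $r_z$:
\begin{enumerate}
\item[(G1)] no card has score $0$, except possibly the target if it is a filler
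with shift $0$;
\item[(G2)] every card other than the target either has a larger score than the
target, or has the same $\delta$ and is a larger card.
\end{enumerate}
The good points form an open set, independent of $g$, $E$ and $n$.

\begin{lem}\label{filler}
For every $M\geq2$ and $3-K\leq z\leq1-L$, some $\alpha$ is good for the place $z$.
\end{lem}

For $z\geq 2-L$ the fillers are gone too, so that the offsets of the remaining
free and low cards and of $X$, and also $b$, do not depend on $M$. The free card
$E-M^i$ has score $\{\alpha x+M^i\alpha\}$, where $x$ is its offset. Let us
replace $M^i\alpha$ by an independent variable $\varphi_i\in\R/\Z$, the
\emph{phase} of that card. We call $(\alpha,\varphi_1,\ldots,\varphi_L)$ good for
$z$ if, with these modified scores, no card has score $0$ and (G2) holds, its
second alternative being allowed only between low cards. The good tuples form an
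open subset of $(\R/\Z)^{L+1}$ which does not depend on $M$.

\begin{lem}\label{timer}
For $2-L\leq z\leq1-kd$, some tuple is good for the place $z$.
\end{lem}

\begin{lem}\label{rotor}
For $2-kd\leq z\leq4$, some tuple is good for the place $z$.
\end{lem}

Granting these three lemmas, we finish the proof. Given
$\varphi_0,\ldots,\varphi_L\in[0,1)$, the number
$\alpha=\sum_{i=0}^L\lfloor M\varphi_i\rfloor M^{-i-1}$ satisfies
$|\{M^i\alpha\}-\varphi_i|\leq1/M$ for $0\leq i\leq L$. Hence, if $M$ is large
enough, the curve $\alpha\mapsto(\alpha,M\alpha,\ldots,M^L\alpha)$ meets each of
the finitely many open sets provided by Lemmas~\ref{timer} and~\ref{rotor}. Fix
such an $M$. Together with Lemma~\ref{filler}, this gives for every $z$ a nonempty
open arc $I_z$ whose closure consists of points good for $z$.

By compactness there is an $\eta>0$ with the following two properties for all $z$
and all $\alpha\in I_z$. The score of a card with nonzero shift lies in
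$[\eta,1-\eta]$, and the strict inequalities in (G2) hold with a margin of at
least $\eta$. Take $g_0$ so large that $1/r_z<\eta/2$ for all $z$, and let
$\alpha=u_r(n)/r$, which lies in $I_z$ by \eqref{arcs}. By \eqref{je}, for a card
with nonzero shift, $j(c)/r$ exceeds the score by $0$ or $1/r$. The same is true
for a filler with shift $0$, which has $j=1$, and for a high card with shift $0$,
which has $\delta=-r$ and $j=r$. By (G2), every other card therefore has either a
larger $j$ than the target, or the same $j$ and $\delta$ and a larger value. By
Lemma~\ref{rule} the target is hit. This proves \eqref{goal}. \qed

\section{Proofs of the three lemmas}\label{seclem}
We shall use the following observation. Let $e_0$ belong to a finite set of
nonzero integers. If $\varepsilon>0$ is small enough and
\begin{equation}\label{single}
\alpha=(1+\varepsilon)/e_0,
\end{equation}
then $\{\alpha e_0\}=\varepsilon<\{\alpha e\}$ for every other element $e$ of the
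set. Indeed, if $e_0\nmid e$, then $\alpha e$ is close to the non-integer $e/e_0$.
If $e=ie_0$ with $i\neq0,1$, then $\alpha e\equiv i\varepsilon\pmod 1$. We always
take $\varepsilon$ irrational.

\subsection{Proof of Lemma~\ref{filler}}
Here $b=1$. The target is the same filler $E+v$ for all $(s,a)$. It has offset $1$
and shift $e_0=1-v\geq0$. The card $A$ has shift $-A$ and the high cards have
shift $-1$. The cards $C,5,\ldots,N$ have shift $g-r_z-1=-z>0$, which differs from
$e_0$ by \eqref{derange}.

Any other middle card $E+v'$ has offset $x\geq2$, and $X$ has offset at least $4$,
so the shift $x-v'$ is positive. If it equals $e_0$, then this card has the same
$\delta$ as the target, and $v'=v+x-1>v$. Consequently \eqref{single} is good if
$e_0>0$, and any irrational $\alpha$ is good if $e_0=0$. \qed

\subsection{Proof of Lemma~\ref{timer}}
Suppose that the place $z$ belongs to the $i$-th factor. The target is the
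leftmost remaining card of this factor, unless $t_{i,0}$ is the second remaining
card of the factor, in which case the target is $t_{i,0}$. The leftmost card has
offset $1$, except immediately after the removal of $t_{i,0}$ from the second
position, when it has offset $0$. In particular $t_{i,0}$ is never behind, and
$b\in\{1,2\}$.

Take $\alpha=\varepsilon>0$ small. Give the phase $-3\varepsilon/4$ to $t_{i,0}$,
the phase $3\varepsilon/4$ to $t_{i,1},\ldots,t_{i,h}$, and the phase $1/2$ to all
the other free cards. A card of the $i$-th factor with offset $x$ then has score
$(x-3/4)\varepsilon$ if it is $t_{i,0}$, and $(x+3/4)\varepsilon$ otherwise. These
scores are positive, and the least of them belongs to the target.

Let $x_0$ be the offset of the target. Since $X$ is the third letter of $\rho_s$,
its offset is at least $x_0+3$ and its shift is at least $x_0+1$. The shifts of
$C,5,\ldots,N$ are larger still. So these cards have scores at least
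$(x_0+1)\varepsilon$. The card $A$ and the high cards have negative shifts, hence
scores close to $1$, and the other free cards have scores close to $1/2$. Thus the
tuple is good. \qed

\subsection{Proof of Lemma~\ref{rotor}}
The timer cards are gone, so the situation depends on $s$ alone. We must remove
the free cards in the order $U_{s+1}$. This means taking the groups
$G_{s+1},\ldots,G_{s+k-2}$ from left to right (there are none if $k=2$), and then
all the other free cards from right to left. We call the latter the \emph{backward
sweep}. In addition, $X$ is to be removed at the third of these stages, and
$B'=B_{s+1}$ and $C'=C_{s+1}$ at the places $z_{s+1}$ and $C'$.

\medskip
\noindent{\bf Step 1.} \emph{The cards $A$, $X$, $C$ and $5$ never have shift $0$
while they remain.}

The card $A$ is leftmost, so $e(A)=1-b-A<0$. The card $X$ has offset $3$ at the
first stage and is behind at the next two, so $e(X)\neq0$. For $C$ and $5$ we
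distinguish cases according to the card last removed, noting that at most two free
cards lie to the right of $C$.
\begin{itemize}
\item After a timer card, a card taken from left to right, or $X$, at least $8$
free cards are ahead. So $e(C)$ and $e(5)$ are positive.
\item After a card of the backward sweep, no free card is ahead. So $x(C)\leq1$ and
$x(5)\leq2$, and both shifts are negative.
\item After $B'$, in case (I) of \eqref{types}, all the remaining cards are ahead.
There are $4-z_{s+1}\geq5$ of them before the card $5$, the last being $C=2$. So
both shifts are positive. In case (II), the card $C$ is gone and $x(5)=1$.
\item After $C'$, the card $C$ is gone and at most two cards precede the card $5$.
So $e(5)\leq-2$.
\end{itemize}
It follows that, for irrational $\alpha$, every card which is not free has a
nonzero score.

\medskip
\noindent{\bf Step 2.} \emph{The places $z\leq2-d$, other than that of $X$.}

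Define the \emph{rank} of a free card to be its position in $U_s$. The target is a
free card $w_s$, with offset $x_s$ say. Its rank, and the ranks already removed,
are the same for all $s$. So the cards $w_s$ lie in $k$ different groups.

We claim that, in the game with index $s'\neq s$, the card $w_s$ does not have
offset $x_s$. Apart from the names of the cards, the two games differ only in the
position of $C$, which directly follows the rank $kd-2$, $kd-1$ or $kd$. If the
targets have rank at most $kd-3$, then the card last removed has rank at most
$kd-2$, or is $X$ or a timer card. Hence $x_s=x_{s'}$, and this offset is occupied
by $w_{s'}\neq w_s$. If they have rank at least $kd-2$, then $|x_s-x_{s'}|\leq1$.
The card with offset $x_s$ is then $w_{s'}$ or one of its two neighbours, so it is
either not free or in the same group as $w_{s'}$. This proves the claim.

Take $\alpha$ irrational, and give $w_s$ the phase $\varepsilon-\alpha x_s$. Give
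the other free cards fixed phases for which none of their finitely many scores is
$0$. In each game the target has score $\varepsilon$. By the claim and Step~1,
every other score has a positive limit as $\varepsilon\to0^+$. So the tuple is good
for small $\varepsilon>0$.

\medskip
\noindent{\bf Step 3.} \emph{The place $z=4-kd$, where the target is $X$.}

The cards to the left of $X$ are $A$ and two free cards, so $X$ has shift
$e_0=2-b$. If $k\geq3$, then $b=d+2$. If $k=2$, then $C=2$ and $b=2d+1$. In either
case $e_0$ does not depend on $s$, and $e_0\leq-8$. The card $A$ and the high cards
have shifts $1-b-A$ and $-b$, which are less than $e_0$. The cards $C$ and $5$ have
shifts at least $-4$. Choose phases such that $x/e_0+\varphi_i\notin\Z$ for all $i$
and all integers $x$, and take $\alpha$ as in \eqref{single}. The tuple is good for
small $\varepsilon$.

\medskip
\noindent{\bf Step 4.} \emph{The places $z\geq3-d$.}

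In the game with index $s$ the remaining free cards all belong to $G_s$. So each
free card now occurs in at most one game, and once $\alpha$ is chosen its phase can
be used to give it any score in $(0,1)$. We give a very small score to each free
target, and a score very close to $1$ to the other free cards. By Step~1, it
remains to find an irrational $\alpha$ for which (G2) holds among the low and high
cards in those games where the target is not free. In such a game the card last
removed belongs to the backward sweep, and $5-z$ cards remain before the card $5$.

Suppose that $z=z_{s+1}$. The target is then $B'$ for this one value of $s$, and is
free for all the others. The card $C$ has offset $1$ and $b=4-z\geq5$. The shifts
of $A$, of $C$, of the cards $5,\ldots,N$ and of the high cards are respectively
$$
1-b-A,\qquad1-C,\qquad-3,\qquad-b.
$$
They are distinct, except that the second equals the third when $C=4$. In that case
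$C$ has the same $\delta$ as $5,\ldots,N$ and is smaller. As $B'\in\{A,C\}$, we may
take \eqref{single} with $e_0=e(B')$.

Suppose that $z\in\{2,3,4\}$, and consider a game in which the target is $C'=z$. By
\eqref{types} there are two possibilities:
$$
\begin{array}{c|c|c|ccc}
\text{case}&\text{target}&b&e(\text{target})&e(5)&e(\text{high})\\
\hline
{\rm(I)}&C=2&2&-1&-3&-2\\
{\rm(II)}&A=z&5-z&-4&-4&z-5
\end{array}
$$
In case (I) the card $A$ is gone, and in case (II) the card $C$ is gone. Take
$\alpha$ irrational and close to $-2/7$. The shifts $-4,-1,-2,-3$ then have scores
close to $1/7,\,2/7,\,4/7,\,6/7$. So in case (I) the target has the least score. In
case (II) it has a smaller score than the high cards, and it has the same $\delta$
as the larger cards $5,\ldots,N$.

At the other places all the targets are free, and any irrational $\alpha$ will do.
\qed

\begin{thebibliography}{99}
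\bibitem{b10} A. M. Bersani, Reformed permutations in Mousetrap and its
generalizations, Integers 10 (2010), 575--622.

\bibitem{b14} A. M. Bersani, On the game Mousetrap, web page, updated 2014,\\
\texttt{https://sbai.uniroma1.it/\string~alberto.bersani/mousetrap.html}.

\bibitem{c57} A. Cayley, A problem in permutations, Quart. J. Pure Appl. Math. 1
(1857), 79.

\bibitem{c78} A. Cayley, On the game of Mousetrap, Quart. J. Pure Appl. Math. 15
(1878), 8--10.

\bibitem{guy} R. K. Guy, Unsolved Problems in Number Theory, 2nd ed., Springer,
New York, 1994.

\bibitem{gn93} R. K. Guy and R. J. Nowakowski, Mousetrap, in: Combinatorics, Paul
Erd\H{o}s is Eighty, Vol.~1, Bolyai Soc. Math. Stud., 1993, 193--206.

\bibitem{gn94} R. K. Guy and R. J. Nowakowski, Mousetrap, Amer. Math. Monthly 101
(1994), 1007--1010.

\bibitem{m94} D. J. Mundfrom, A problem in permutations: the game of `Mousetrap',
European J. Combin. 15 (1994), 555--560.

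\bibitem{sp09} M. Z. Spivey, Staircase rook polynomials and Cayley's game of
Mousetrap, European J. Combin. 30 (2009), 532--539.

\bibitem{st78} A. Steen, Some formulae respecting the game of Mousetrap, Quart. J.
Pure Appl. Math. 15 (1878), 230--241.
\end{thebibliography}
\end{document}
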